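\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\title{Tilings of the Sphere by Congruent Convex Pentagons with an Irrational Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We classify tilings of the sphere by congruent convex pentagons in which some angle is an irrational multiple of $\pi$. The tilings need not be edge-to-edge, and the edge lengths are arbitrary. Exactly one family fails to be edge-to-edge. It has $24$ tiles and one free parameter. We also prove that, in any tiling of the unit sphere by congruent convex tiles, the tiles have diameter greater than $\frac{1}{180}$.
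\end{abstract}

\section{Introduction}

Edge-to-edge tilings of the sphere by congruent polygons are now completely known. See \cite{ua} for triangles and \cite{cly} for quadrilaterals. For pentagons, the case of $12$ tiles was settled in \cite{ay,gsy}. Then Wang and Yan \cite{wy1} proved that, if the pentagon has at least three distinct edge lengths and all vertices have degree $\ge 3$, then the tiling is one of three families of pentagonal subdivisions (edge combination $a^2b^2c$), or one of two double pentagonal subdivisions (edge combination $a^3bc$, all angles rational multiples of $\pi$). The other edge combinations were treated in \cite{wy2,awy,cly5}.

All these works assume that the tiling is edge-to-edge. In the plane, the convex pentagons that tile have been determined without this assumption, by Rao's computer search \cite{rao}. On the sphere, the corresponding progress concerns triangles. Dawson and Doyle \cite{dd} studied families of right triangles, and Liang, Chen and Wang \cite{lcw} treated triangles with an irrational angle. We are not aware of a similar classification for pentagons.

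In this paper, we remove the edge-to-edge assumption for convex pentagons with an irrational angle, for all edge combinations at once. Here {\em convex} means that all five angles are $<\pi$, and {\em irrational} means an irrational multiple of $\pi$. Mirror images count as congruent.

\begin{theorem*}
A tiling of the sphere by congruent convex pentagons with an irrational angle is one of the following:
\begin{enumerate}
\item An edge-to-edge tiling.
\item The flip modification in Figure \ref{fig} of a pentagonal subdivision of the octahedron with edge lengths $a,a,b,b,2a$. These form a one-parameter family of tilings with $24$ tiles, and none of them is edge-to-edge.
\end{enumerate}
\end{theorem*}

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\draw (234:1.2) -- (162:1.2) -- (90:1.2);
\draw[line width=1.5] (90:1.2) -- (18:1.2) -- (-54:1.2);
\draw[dashed] (234:1.2) -- (-54:1.2);
\draw[dotted] (162:1.2) -- (18:1.2) -- (-90:0.97) -- cycle;
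\foreach \x/\y in {90/A,162/E,234/C,-54/B,18/D}
\node at (\x:1.45) {\small $\y$};
\foreach \x/\y in {126/a,198/a,54/b,-18/b,-90/M}
\node at (\x:1.2) {\small $\y$};

\foreach \y in {1,-1}
\foreach \x in {0,1,2,3}
{
\begin{scope}[shift={(2.7+2*\x,\y)}]
\draw (0,-0.25) -- (1,0.25) -- (2,-0.25) (0.5,0) -- (0.7,-0.4);
\draw[line width=1.5] (0,-0.25) -- (0,-0.6) (1,0.25) -- (1,0.6);
\end{scope}
}
\foreach \x in {0,1,2,3}
{
\draw[shift={(2.7+2*\x,1)}] (0.5,0) -- (0.3,0.4);
\draw[shift={(2.7+2*\x,-1)}] (1.5,0) -- (1.7,0.4);
}
\end{tikzpicture}
\caption{The standard form of the pentagon, with $c=|BC|$. For $c=2a$, the equator of the subdivision before (top) and after (bottom) the flip.}
\label{fig}
\end{figure}

Together with the edge-to-edge classification, the theorem gives all the tilings by such pentagons. For the pentagons considered in \cite{wy1}, we get the following.

\begin{corollary*}
A tiling of the sphere by congruent convex pentagons with at least three distinct edge lengths and an irrational angle is a pentagonal subdivision with $12$, $24$ or $60$ tiles, or the flip modification with $24$ tiles.
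\end{corollary*}

With at most one exception, the pentagons in the new family have the edge combination $a^2b^2c$. Therefore the list in \cite{wy1} becomes incomplete once the edge-to-edge assumption is dropped, even for convex tiles. Flips of one half of the same subdivision appear in \cite{wy2}, but they concern the edge combination $a^3b^2$ and are edge-to-edge.

We do not know whether the theorem remains true when all the angles are rational. Proposition \ref{rational} shows that, above any positive lower bound on the angles, at most finitely many quintuples of angles can be exceptions. We also have the following restriction, which needs no assumption on the angles or on the number of edges.

\begin{theorem*}
In any tiling of the unit sphere by congruent convex tiles, the diameter of the tile is greater than $\frac{1}{180}$.
\end{theorem*}

Ruziewicz asked in the Scottish Book \cite[Problem 60]{scottish} whether the sphere can be divided into congruent connected pieces of arbitrarily small diameter. The second theorem gives a negative answer for convex pieces. We have not tried to optimise the constant.

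Section \ref{basic} reduces the angles to ten types and introduces the tools for comparing edges. Section \ref{flip} constructs the new family. Sections \ref{platonic} and \ref{earth} go through the ten types and prove the first theorem. Section \ref{size} discusses rational angles and proves the second theorem. No computer calculation is used.

\section{Basic Facts}
\label{basic}

We work on the unit sphere, and {\em measure angles in units of $\pi$}. We label the corners of all the tiles through fixed congruences with one pentagon. The same letter denotes a corner and its angle.

\subsection{Vertex}

A {\em vertex} is a point where some tile has a corner. It is a {\em half vertex} if it lies in the interior of an edge of another tile, and is a {\em full vertex} otherwise. The angle sum of the corners is $1$ at a half vertex, and $2$ at a full vertex. A tiling is edge-to-edge if and only if it has no half vertex.

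We write a full vertex as a product such as $\delta^2\epsilon$, and a half vertex as a product in brackets such as $[\epsilon^2]$. By convexity, a full vertex has at least three corners, and a half vertex has at least two. A full vertex with exactly three corners is a {\em triple}.

Let $f,v,h$ be the numbers of tiles, full vertices and half vertices, and let $t=\frac{4}{f}$. The area of a tile is $\pi t$. Therefore
\begin{equation}\label{sum}
\alpha+\beta+\gamma+\delta+\epsilon=3+t,\qquad 2v+h=3f+4.
\end{equation}
By convexity, any three different corners of the pentagon have sum $>1$. Any two of the three corners at a triple also have sum $>1$.

\begin{lemma}\label{count}
The following hold in a tiling by congruent convex pentagons.
\begin{enumerate}
\item No corner appears at every triple, and no two corners together appear at least twice at every triple.
\item If $\theta$ appears at no triple, then one of $\theta^3\rho$, $\theta^4$, $\theta^5$, $[\theta^2]$ is a vertex.
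\item If $h>0$, then $t<\frac13$.
\end{enumerate}
\end{lemma}

The first two statements extend \cite[Lemmas 5, 7, 8]{wy1} to half vertices.

\begin{proof}
Give the five corners any weights with sum $3$. By $3f<2v+h$, the total weight at some vertex is less than its angle sum. The weights $(1,\frac12,\frac12,\frac12,\frac12)$ and $(\frac34,\frac34,\frac12,\frac12,\frac12)$ give the first statement. The weight $\frac13$ for $\theta$ and $\frac23$ for the others gives the second. If $h>0$, then $5f\ge 3v+2h>\frac32(3f+4)$, and we get $f>12$.
\end{proof}

\subsection{Anglewise Vertex Combination}

\begin{lemma}\label{avc}
Suppose a tiling by congruent convex pentagons has an irrational angle and a half vertex. Then it belongs to one of the types in Table \ref{types}. Moreover, we have $\alpha\ne\beta$ in the types {\rm P3, P4, E3, E4}.
\end{lemma}

\begin{table}[htp]
\centering
\renewcommand{\arraystretch}{1.2}
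\begin{tabular}{|c|c|l|}
\hline
type & angles & possible vertices \\
\hline\hline
P1 & $\alpha,\beta,\gamma,\delta,\epsilon$ & $\alpha\beta\gamma,\ \delta^3,\ \epsilon^4,\ [\epsilon^2]$ \\
P2 & $\alpha,\alpha,\beta,\delta,\epsilon$ & $\alpha^2\beta,\ \delta^3,\ \epsilon^4,\ [\epsilon^2]$ \\
P3 & $\alpha,\beta,\delta,\delta,\epsilon$ & $\alpha\beta\delta,\ \delta^3,\ \epsilon^4,\ [\epsilon^2]$ \\
P4 & $\alpha,\beta,\delta,\epsilon,\epsilon$ & $\alpha\beta\epsilon,\ \delta^3,\ \epsilon^4,\ [\epsilon^2]$ \\
P5 & $\alpha,\beta,\gamma,\delta,\epsilon$ & $\gamma^2\alpha,\ \delta^2\beta,\ \epsilon^3,\ \alpha^2\beta^2,\ [\alpha\beta]$ \\
\hline
E1 & $\alpha,\beta,\gamma,\delta,\epsilon$ & $\alpha\beta\gamma,\ \delta^2\epsilon,\ \epsilon^{2k},\ [\epsilon^k]$ \\
E2 & $\alpha,\alpha,\beta,\delta,\epsilon$ & $\alpha^2\beta,\ \delta^2\epsilon,\ \epsilon^{2k},\ [\epsilon^k]$ \\
E3 & $\alpha,\beta,\delta,\delta,\epsilon$ & $\alpha\beta\delta,\ \delta^2\epsilon,\ \epsilon^{2k},\ [\epsilon^k]$ \\
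E4 & $\alpha,\beta,\gamma,\delta,\epsilon$ & $\alpha\beta\gamma,\ \alpha\beta\epsilon^j,\ \delta^2\epsilon,\ \delta^2\gamma$ (only if $j=1$), \\
 & $\gamma=j\epsilon,\ 1\le j<k$ & full and half vertices made of $\gamma,\epsilon$ \\
E5 & $\alpha,\beta,\gamma,\delta,\epsilon$ & $\gamma^2\alpha,\ \delta^2\beta,\ \alpha\beta\epsilon,\ \epsilon^{2k},\ [\epsilon^k]$ \\
\hline
\end{tabular}
\caption{Platonic types ($f=24$) and earth map types ($f=8k$, $k\ge 2$).}
\label{types}
\end{table}

The table does not prescribe the order of the corners in the pentagon. A repeated letter in the second column means two corners with the same value, and either may be used at a vertex. We have $(\delta,\epsilon)=(\frac23,\frac12)$ in P1--P4, and $(\delta,\epsilon)=(1-\frac{1}{2k},\frac1k)$ in E1--E4.

The proof uses the extra linear relation that an irrational angle imposes on the vertices. This is a familiar idea in the subject; compare \cite{lcw,rao}.

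\begin{proof}
Let $\hat\theta$ be the {\em class} of $\theta$ in the $\mathbb{Q}$-vector space $\mathbb{R}/\mathbb{Q}$. The classes at any vertex have sum $0$, and so do the five classes of the pentagon. In particular, at least two corners are irrational. By Lemma \ref{count}, we have
\begin{itemize}
\item[$(*)$] An irrational corner $\theta$ appears at a triple, unless $-3\hat\theta$ is the class of a corner.
\end{itemize}

\subsubsection*{Case. Two or three irrational corners}

Suppose exactly $\alpha,\beta,\gamma$ are irrational. No two of their classes are opposite. By Lemma \ref{count}, some triple contains one of them, and we may assume it is $\alpha\beta\gamma$ or $\alpha^2\gamma$. In the second case, the classes are proportional to $(1,1,-2)$, and $(*)$ gives a vertex $\alpha\beta\gamma$ or $\beta^2\gamma$. Therefore $\alpha+\beta+\gamma=2$ in both cases, and any two of the three have sum $>1$.

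Suppose a vertex other than $\alpha\beta\gamma$ has an irrational corner. Then we may assume its irrational part is $\alpha^i\gamma$ with $i\ge2$. The classes are proportional to $(1,i-1,-i)$, and so every vertex with an irrational corner has exactly one $\gamma$. These $f$ vertices carry irrational corners of total angle $2f$. Hence they are full and have no rational corner. Since $\beta$ appears $f$ times, some $\beta^l\gamma$ is a vertex. By $l(i-1)=i$, we get $i=l=2$ and $\alpha=\beta$. After renaming, all the vertices with irrational corners are then $\alpha^2\beta$. Whether or not this happens, these vertices have a common corner, and Lemma \ref{count} gives a triple made of $\delta,\epsilon$.

Suppose exactly $\alpha,\beta$ are irrational. They appear equally often at each vertex. By $(*)$, we may assume $\alpha\beta\gamma$ is a vertex. Then $\alpha+\beta>1$, and $\alpha,\beta$ appear once each at $f$ full vertices. Either all these are $\alpha\beta\gamma$, which uses up $\gamma$, or the value $\gamma$ is a sum of copies of $\delta,\epsilon$. By Lemma \ref{count}, there is a triple without $\alpha$, and there is a triple without $\gamma$. If the latter contains $\alpha$, then $\gamma$ equals $\delta$ or $\epsilon$. So again three values taken from $\delta,\epsilon$ have sum $2$.

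In both situations, we have $\delta+\epsilon=1+t$, and we may assume $3\delta=2$ or $2\delta+\epsilon=2$. Since $\delta>\frac12$, a sum of copies of $\delta,\epsilon$ that is $\le 1$ is $\delta$ or a multiple of $\epsilon$. The half vertex then gives $k\epsilon=1$ with $k\ge 2$. If $3\delta=2$, then $\epsilon=\frac13+t$, and we get $k=2$, $f=24$, and the types P1--P4. Otherwise $\delta=1-t$, $\epsilon=2t$, $f=8k$, and we get the types E1--E4.

\subsubsection*{Case. Four or five irrational corners}

We call three corners, with repetition allowed, {\em null} if their classes have sum $0$. We first determine the five classes up to order and a common factor.

Suppose two corners $\delta,\epsilon$ have opposite classes. These are nonzero, and we use $\hat\delta$ as the unit. Then $\alpha\beta\gamma$ is null. Any other null combination imposes one condition on $\hat\alpha,\hat\beta,\hat\gamma$: one of them has a specific value among $0,\pm\frac12,\pm1,\pm2$, or two of them are equal. The combinations imposing the same condition have a common corner among $\alpha,\beta,\gamma$. By Lemma \ref{count}, two different conditions hold. Together with $\hat\alpha+\hat\beta+\hat\gamma=0$, this leaves
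\begin{gather*}
(\underline{0},1,-1,1,-1),\quad (1,1,\underline{-2},1,-1),\quad (\underline{1},2,-3,2,-2), \\
(1,\underline{2},-3,1,-1),\quad (1,1,\underline{-2},4,-4),\quad (\underline{1},\underline{1},-2,2,-2), \\
(1,4,-5,\underline{2},-2),\quad (2,2,-4,\underline{1},-1), \\
(4,-1,-3,2,-2),\quad (-2,2,1,-1,0).
\end{gather*}
In the first two rows, every null combination contains the underlined corner, or contains the two underlined corners twice in total. This contradicts Lemma \ref{count}. In the third row, the underlined corner violates $(*)$.

Suppose no two corners have opposite classes. Then no three different corners are null, and every triple has a repeated corner. By Lemma \ref{count}, at least three different corners are repeated. Let $x,y,z$ be their classes. If $x\ne0$, then $-2x$ is also a class, and so no second corner has the class $x$. Therefore $x,y,z$ are distinct. We claim that one of them is $-2$ times another. If all are nonzero, this holds because $x,y,z,-2x,-2y,-2z$ cannot be distinct. If $z=0$, this holds because otherwise $x,y,-2x,-2y$ are the four nonzero classes, and $x+y=0$. So we may take $x=1$, $y=-2$. Then $4$ is a class, and the other two classes have sum $-3$. This gives $z=0,4,-\frac12$ or $3$, and the classes are proportional to
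\[
(0,1,-2,4,\underline{-3}),\quad (1,-2,4,-8,\underline{5}),\quad (1,-2,4,3,-6).
\]
The underlined corners violate $(*)$.

Three possibilities for $(\hat\alpha,\hat\beta,\hat\gamma,\hat\delta,\hat\epsilon)$ remain. In the first two below, a half vertex involves exactly two different corners, with classes of opposite signs.

For $(4,-1,-3,2,-2)$, the null combinations are $\alpha\beta\gamma,\alpha\epsilon^2,\beta^2\delta$. By Lemma \ref{count}, all three are vertices. Then $\delta+\epsilon=1+t$, and each pair of opposite signs other than $\gamma,\delta$ has sum $>1$. Hence a half vertex contains $\gamma^2\delta^3$. However, the angle sums give $2\gamma+3\delta=2+4t$.

For $(1,-2,4,3,-6)$, we have the vertices $\alpha^2\beta,\beta^2\gamma,\delta^2\epsilon$. Then $\alpha,\beta,\delta>\frac12$, and a half vertex must contain $\gamma^3\epsilon^2$. However, the angle sums give $3\gamma+2\epsilon=2+4t$.

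For $(-2,2,1,-1,0)$, each vertex is a product of the factors $\epsilon$, $\alpha\beta$, $\gamma\delta$, $\gamma^2\alpha$, $\delta^2\beta$. By Lemma \ref{count}, we may assume $\gamma^2\alpha$ is a vertex. If $\delta^2\beta$ is not, then $(*)$ gives the vertices $\alpha\beta\epsilon,\gamma\delta\epsilon$. The five factors have the values $1-t,1+t,1+t,2,1+3t$, and there is no half vertex. So $\delta^2\beta$ is a vertex. Applying Lemma \ref{count} to $\gamma,\delta$, we get a vertex $\epsilon^3$ or $\alpha\beta\epsilon$. Accordingly, the first three factors have the values
\[
\tfrac23,\ \tfrac23+2t,\ \tfrac53-t\qquad\text{or}\qquad 2t,\ 2-2t,\ 1+t.
\]
The half vertex gives $t=\frac16$ and P5 in the first case, and gives $2kt=1$ and E5 in the second.
\end{proof}

\subsection{Edge}
\label{edge}

In this subsection and in Sections \ref{platonic} and \ref{earth}, we assume only that the tiling has a half vertex and satisfies the conclusion of Lemma \ref{avc}.

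A corner is {\em soft} if Table \ref{types} allows it at a half vertex, and is {\em hard} otherwise. Two corners {\em meet} if they are at the same vertex. The edge of a tile from the corner $X$ to the corner $Y$ is $XY$, and its length is $|XY|$.

If $X,X'$ are consecutive corners at a vertex, then an edge $XY$ and an edge $X'Y'$ leave the vertex in the same direction. We call the pair a {\em ray} $XY\|X'Y'$, with the {\em far ends} $Y,Y'$, and say that one edge lies {\em along} the other. Two corners at a vertex share at most one ray. If the two lengths are equal, then the ray is {\em matched}, and $Y$ meets $Y'$. Otherwise the far end of the shorter edge is at a half vertex. We constantly use the following consequence: {\em a ray with two hard far ends is matched, and the table must allow its far ends to meet.}

Overlapping in an arc generates an equivalence relation on the edges of the tiles. A class that is not a matched pair is a {\em fault}. It is an arc or a whole great circle, with a {\em row} of edges on each side. Two consecutive edges in a row are joined at a half vertex, and are the two {\em base edges} of this half vertex. Each half vertex arises in this way exactly once, and each of its corners has at most one base edge. If an edge in a fault ends at a full vertex, for example at a hard corner, then the fault ends there. An edge that forms a whole row is {\em long}.

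Except in P4, P5, E4, the only soft corner is $\epsilon$, and each row has at most two edges. Then a fault is either a long edge against two base edges, or has rows of lengths $(p,q)$ and $(q,p)$, where $p\ne q$ are the lengths of the two edges at $\epsilon$. In particular, if both edges at $\epsilon$ have length $a$, then there is a long edge, and every long edge has length $2a$.

A {\em pole} is a vertex with only soft corners, and a {\em stem} is a ray at a pole. Every half vertex is a pole, and every corner at a pole has an edge in a stem.

We say the pentagon has the {\em standard form} if its corners are $E,A,D,B,C$ in cyclic order, as in Figure \ref{fig}, with
\[
E=\epsilon,\quad D=\delta,\quad |EC|=|EA|=a,\quad |DA|=|DB|=b,\quad |BC|=c.
\]
Here $a,b,c$ need not be distinct. We denote the midpoint of $BC$ by $M$.

\begin{lemma}\label{cube}
Suppose a corner $\theta$ appears only at $\theta^3$, and its adjacent corners $X,Y$ satisfy $|\theta X|\le|\theta Y|$. Then $\theta X\|\theta Y$ is a ray. If the lengths are equal, then $X,Y$ together appear an even number of times at each vertex. Otherwise $X$ is soft, and appears an even number of times at each full vertex.
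\end{lemma}

\begin{proof}
The three edges $\theta X$ at $\theta^3$ cannot be paired among themselves. If the lengths are equal, then all the rays at $\theta^3$ are matched, and they pair up the corners $X,Y$. Otherwise any $X$ at a full vertex is a far end of $\theta X\|\theta X$.
\end{proof}

\begin{lemma}\label{three}
In {\rm P3} and {\rm E3}, suppose a stem leads to a vertex $\alpha\beta\delta$. Then the pentagon has the standard form, with the second $\delta$ among $A,B,C$.
\end{lemma}

\begin{proof}
The far ends of the stem are the two different corners $A,C$ adjacent to $E=\epsilon$. Hence $|EA|=|EC|$. The third corner at $\alpha\beta\delta$ is one of the remaining two corners. After exchanging $A,C$ if necessary, it is the corner $B$ adjacent to $C$. Its edges $BC,BD$ are matched with $AD,CB$ in some order. Therefore $|BD|=|AD|$. Since $ABC=\alpha\beta\delta$, we also get $D=\delta$.
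\end{proof}

Finally, suppose the edge lengths of a pentagon, read from one corner, are $x,y,z,y,x$. If one of the two pairs of symmetrically placed corners have equal angles, then the pentagon has a mirror symmetry, and the other pair also have equal angles. We use this {\em symmetry argument} to contradict $\alpha\ne\beta$.

\section{Flip Modification}
\label{flip}

Consider a convex pentagon of the standard form, with $D=\frac23$, $E=\frac12$, and $A+B+C=2$. It consists of the triangle $DEM$ and the three triangles $DAE$, $DBM$, $ECM$. The three fit together around a point $Q$, and form a triangle with the same sides as $DEM$. Therefore $DEM$ has the angles $\frac13,\frac14,\frac12$, and $A,B,C$ are the reflections of an interior point $Q$ of $DEM$ in $DE,DM,EM$. Conversely, any interior point $Q$ gives such a convex pentagon. This is the convex part of the parametrisation in \cite{wy1,lwy}. We have
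\begin{gather*}
a=|QE|,\quad b=|QD|,\quad c=2|QM|,\quad A=\angle DQE,\quad B=\angle DQM, \\
\cos|DE|=\tfrac{1}{\sqrt3},\quad \cos|DM|=\tfrac{\sqrt2}{\sqrt3},\quad |EM|=\tfrac{\pi}{4}.
\end{gather*}
The rotations of orders $3,4,2$ about $D,E,M$ generate the rotation group of the octahedron. The $24$ images of the pentagon form the pentagonal subdivision of the octahedron.

Now assume $c=2a$. This means that $Q$ lies on the perpendicular bisector of $EM$. The great circle $EM$ contains eight rotation centres at intervals $\frac{\pi}{4}$, alternately of orders $4$ and $2$. Applying the half turns about them successively to $C$, we get a simple closed zigzag of eight arcs of length $2a$, with the angle $C$ alternately on its two sides. We call the zigzag, and its images under the rotation group, {\em equators}. The arcs are alternately a single $c$-edge and a pair of $a$-edges. The equator divides the tiling into two {\em halves} of $12$ tiles, which are exchanged by the half turn about $M$.

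The reflection in the perpendicular bisector of $EM$ fixes $C$ and exchanges $E,M$. Therefore it preserves the equator and the region on each side, and exchanges the two kinds of arcs. We apply the reflection to one half, and call the result the {\em flip modification}. In this tiling, the midpoints of all eight arcs are half vertices. See Figure \ref{fig}.

The point $Q$ moves in an open arc, along which the angle $C$ is strictly monotone. So $C$ is irrational for all but countably many members of the family. We have $a=b$ for at most one $Q$, and the following shows that $b\ne c$.

\begin{lemma}\label{geometry}
Suppose a convex pentagon has the standard form, with $D=\frac23$, $E=\frac12$, $A+B+C=2$. If $c=2a$, then $A\ne B$. If $b=2a$, then $c\ne 2a$ and $A\ne\frac23$.
\end{lemma}

\begin{proof}
If $c=2a$ and $A=B$, then the triangles $DQE$ and $DQM$ are congruent, contradicting $|DE|\ne|DM|$.

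If $b=2a$, then $2a<\frac{\pi}{2}$. By $\angle DEQ<\frac14$ and the cosine law, we have $\cos 2a>\frac{1}{\sqrt3}(\cos a+\sin a)$. This means $\cos a-\sin a>\frac{1}{\sqrt3}$, and implies $\sin 2a<\frac23$. Then $2a<|EM|<a+\frac{c}{2}$, and $c\ne 2a$. We also get $\cos 2a>\frac{\sqrt5}{3}$. If $A=\frac23$, then the cosine law gives the contradiction
\[
\cos|DE|=\tfrac12\cos a\,(3\cos 2a-1)>\sqrt{\tfrac{3+\sqrt5}{6}}\cdot\tfrac{\sqrt5-1}{2}=\tfrac{1}{\sqrt3}. \qedhere
\]
\end{proof}

\section{Tiling for Platonic Types}
\label{platonic}

We show that a tiling of type P1 is the flip modification, that P2, P3, P4 reduce to P1, and that P5 is impossible.

\subsection{Types P1 and P2}

Denote the three corners other than $\delta,\epsilon$ by $A,B,C$. Suppose the cyclic order is $\delta,\epsilon,C,B,A$. The ray $\delta\epsilon\|\delta A$ from Lemma \ref{cube} cannot be matched. Therefore $\delta A$ is long, and the base edges along it are $\epsilon\delta$ and $\epsilon C$. Then the stem is $\epsilon C\|\epsilon\delta$, although $C$ and $\delta$ cannot meet.

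So the order is $E,A,D,B,C$, with $E=\epsilon$ and $D=\delta$. By Lemma \ref{cube}, we have $|DA|=|DB|$, these edges are always matched, and $A,B$ together appear an even number of times at each vertex.

In P2, if $\beta$ is $A$ or $B$, then this parity shows that every $\alpha^2\beta$ is $ABC$, and we are in P1. If $\beta$ is $C$, then the two $\alpha$ at a vertex already share the ray leading to $D$. So neither $EA\|EA$ nor $EC\|EC$ is a stem. The same is clearly true in P1. In both cases, the stem $EA\|EC$ gives the standard form, and the long edge must be $BC$. Hence $c=2a$. In P2, this and $A=B$ contradict Lemma \ref{geometry}.

In P1, the only possible matched pairs are $DA\|DB$, $EA\|EC$, $BC\|CB$. In each case, the two tiles are placed as in the pentagonal subdivision. At a vertex $ABC$, one ray is $AD\|BD$. The other two are either the matched rays $AE\|CE$, $BC\|CB$, or the unmatched rays $AE\|CB$, $BC\|CE$. Therefore the faults join into disjoint simple closed curves. Each curve consists of arcs of length $2a$, with the angle $C$ between consecutive arcs. The two corners $C$ at the ends of a fault lie on opposite sides, because one belongs to the long edge and the other to a base edge.

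Take a disk that is bounded by one of the curves and contains no other. Its tiles are connected through matched edges, and so belong to one pentagonal subdivision. The boundary curve is determined by any of its corners $C$, and is therefore an equator. Hence the disk is a half, with $12$ tiles. The complementary disk contains another such disk, and so is also a half. The two halves are glued with $c$-edges against pairs of $a$-edges. One half then determines the other, and the tiling is the flip modification.

\subsection{Type P3}

The $24$ corners $\epsilon$ give at least $12$ stems. There are $8$ vertices $\delta^3$, and each receives at most one stem, because each $\delta$ has at most one edge to $\epsilon$. By Lemma \ref{three}, we have the standard form. By Lemma \ref{geometry}, exactly one of $b,c$ equals $2a$.

If every $\alpha\beta\delta$ is $ABC$, then we are in P1. So we assume that one of $BCD$, $ACD$, $ABD$ is a vertex, according as the second $\delta$ is $A$, $B$ or $C$. The edges $DA,DB,BC$ have hard ends, and cannot be matched with edges at $E$. Therefore those whose length is not $2a$ are always matched among themselves.

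If $b=2a$, then each vertex has an even number of edges $BC$. This excludes $ACD$ and $ABD$. The vertex $BCD$ means $A=\frac23$, contradicting Lemma \ref{geometry}.

If $c=2a$, then each vertex has an even number of edges $DA,DB$. This leaves the vertex $ABD$, and $C=\delta$. Since the edges at $D$ are matched only with such edges, a vertex with two $C$ is $C^3$. As $B$ does not meet $B$, all its rays are $CB\|CE$. In particular, $EC\|EC$ is not a stem. Neither is $EA\|EA$. So every half vertex has the base edges $EA,EC$.

At $ABD$, the edges of $D$ are matched with $AD,BD$, and the third ray is $AE\|BC$. Let $T$ be the tile of this $D$. The corners $A,B$ of $T$ both meet $D$, and so are also at vertices $ABD$. Therefore the edge $EA$ of $T$ is a base edge, and the edge $BC$ of $T$ is long, with the base edge $AE$ at its end $B$. Then the corner $C$ of $T$ meets $C$, and is at $C^3$. Hence the edge $EC$ of $T$ is also a base edge. This is impossible, because a corner has at most one base edge.

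\subsection{Type P4}

Let $X,Y$ be the two corners $\epsilon$. If one of them is never at a pole, or is never at $\alpha\beta\epsilon$, then we are in P1. We show that this always happens.

If $\delta$ is adjacent to $X$ and $Y$, then this follows by applying Lemma \ref{cube} at $\alpha\beta\epsilon$. If $\delta$ is adjacent to $X$ and, say, $\alpha$, then all the rays at $\delta^3$ are $\delta X\|\delta\alpha$. So either every $X$ meets $\alpha$, or every $X$ is at a half vertex.

It remains to consider the order $\delta,\alpha,X,Y,\beta$. By Lemma \ref{cube}, we have $|\delta\alpha|=|\delta\beta|$, and $\alpha,\beta$ always share the ray $\alpha\delta\|\beta\delta$. We call $\alpha X,\beta Y$ the {\em side edges}, of lengths $u,w$, and call $XY$ the {\em middle edge}, of length $m$. By the symmetry argument, we may assume $u>w$.

Since $\alpha,\beta$ cannot share a second ray, each stem contains a middle edge. Therefore a half vertex has at most one middle base edge, and each stem at a full pole has exactly one middle edge. For the same reason, each end of a fault has at most one of the corners $\alpha,\beta$ of its side edges. So a fault has at most two side edges, and each row has at most one middle edge. Comparing the lengths, the two rows are
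\[
(m)\text{ and }(x,y),\qquad (u)\text{ and }(w,m),\qquad\text{or}\qquad (x,m)\text{ and }(m,x),
\]
where $x,y$ are side edges. In all cases, both ends of the fault are at $\alpha\beta\epsilon$. Hence all stems are matched.

Suppose a stem has two middle edges. Then both its ends are half vertices in faults of the first kind. By $u\ne w$, we get $m=u+w$. Therefore every stem has two middle edges, and a tile has both or neither of $X,Y$ at poles. We call the tile {\em polar} in the first case. At $\alpha\beta\epsilon$, one of the side edges of $\alpha,\beta$ lies along the middle edge of $\epsilon$, and is a base edge. The other lies along a side edge, and is matched because $u\ne w+m$. So exactly one of the tiles of $\alpha,\beta$ is polar. Then the three tiles at $\delta^3$ are alternately polar and non-polar, a contradiction.

So every stem matches a middle edge with a side edge, and $\{u,w\}=\{m,x\}$. At the far vertex $\alpha\beta\epsilon$ of a stem, the side edge of $\epsilon$ lies along a side edge of length $x$. The ray is matched: for $m=u$ because $u\ne w+m$, and for $m=w$ because the side edge of $\epsilon$ has a hard far end and cannot be the shorter one. Therefore this $\epsilon$ has the side edge of length $x$. It follows that both corners at the start of the stem have side edges of length $m$. Hence only one of $X,Y$ appears at poles.

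\subsection{Type P5}

We apply Lemma \ref{cube} to $\epsilon$. If the two lengths differ, then $X$ is $\alpha$ or $\beta$, and appears once at $\gamma^2\alpha$ or $\delta^2\beta$. If the lengths are equal, then $X$ meets $Y$, and we may assume one of them is $\alpha$. Then $X,Y$ together appear an odd number of times at $\gamma^2\alpha$. Both contradict the lemma.

\section{Tiling for Earth Map Types}
\label{earth}

We show that E1--E5 are impossible. This completes the proof of the first theorem.

Counting the corners in Table \ref{types}, we find that the poles carry the total angle $4k\epsilon=4$. Therefore {\em there are at most four half vertices, and at most four faults.}

In E1--E4, there are $4k\ge 8$ vertices with two $\delta$, which we call {\em $\delta^2$-vertices}. So at least one of them is not joined by a fault to a vertex of another kind. We call such a $\delta^2$-vertex {\em good}. At a good vertex, any edge whose far end is a hard corner other than $\delta$ is matched.

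\begin{lemma}\label{core}
In {\rm E1} and {\rm E3}, the pentagon cannot have the standard form with $a=b$.
\end{lemma}

\begin{proof}
The long edges are $BC$, and $c=2a$. An edge leaving a vertex along $CB$ is $BC$, $CB$, or a base edge $AE$, $CE$.

If $C$ meets $C$, then $C$ is the second $\delta$, and the vertex is $C^2E$. Its ray between the two $C$ must be $CB\|CB$, which is impossible because $B$ does not meet $B$. So $C$ never meets $C$. Therefore a stem has at most one edge $EC$, and so does a pair of base edges. It follows that a half vertex has the stems $EA\|EC$ and the base edges $EA,EC$, with the corner $C$ of the base edge at the end $B$ of the long edge.

Let $T$ be the tile of this $C$. The third corner at the vertex is $A$ or $D$, and one of its edges lies along the edge $CB$ of $T$. This can only be $AE$. So the edge $BC$ of $T$ is long, and the third ray is $BD\|AD$. In particular, we have the ray $BD\|AD$ at the end $B$ of every long edge, including the one of $T$.

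The edge $EA$ of $T$ is in a stem $EA\|EC$. The third corner at the far vertex is $B$ or $D$, and has an edge along $CB$. This can only be $BC$. So the edge $AD$ of $T$ is matched with $BD$. Now the corner $D$ of $T$ has a corner $D$ on each side, contrary to Table \ref{types}.
\end{proof}

\subsection{Types E1 and E2}

Denote the three corners other than $\delta,\epsilon$ by $A,B,C$. If $\delta,\epsilon$ are adjacent, then exactly three edges at a good vertex have far ends among $A,B,C$. They must be matched among themselves, which is impossible.

So the order is $E,A,D,B,C$, with $E=\epsilon$ and $D=\delta$. All the rays at $D^2E$ are matched. This implies $|EA|=|EC|=a$, and one of $|DA|,|DB|$ is also $a$. Since the edges at $D$ are never long, we get $|BC|=2a$.

Suppose $|DX|\ne a$, where $X$ is $A$ or $B$. Then every $D^2E$ has the ray $DX\|DX$. We are in E2, with $4k$ vertices $X^2\beta$. If $X=B$, then the edge from $\beta$ to $E$ lies along $BC$. If $X=A$, then the edge $BC$ of $\beta$ lies along $AE$. Either way we get $4k>4$ long edges, a contradiction.

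So we have the standard form with $a=b$. Lemma \ref{core} excludes E1. In E2, we regard the tile as the equilateral hexagon $EADBMC$. Two of the angles $A,B,C$ are equal, and the reflection exchanging them is a symmetry of the hexagon. Then two of the angles $\epsilon,\delta,1$ at $E,D,M$ are equal, a contradiction.

\subsection{Type E3}

Suppose a stem leads to $\alpha\beta\delta$. By Lemmas \ref{three} and \ref{core}, we have the standard form with $a\ne b$. The edges at $D$ and $E$ have hard far ends and different lengths. So $D$ is not at $\delta^2\epsilon$, and $\delta^2\epsilon=Z^2E$, where $Z$ is the second $\delta$. If $Z$ is $A$ or $B$, then $ZD\|ZD$ is a ray and $D$ meets $D$, a contradiction. So $Z=C$, and by counting, every $\alpha\beta\delta$ is $ABD$. At $C^2E$, the edge $EA$ is not along $CE$, because $A$ does not meet $E$. Therefore it is matched with $CB$, and $c=a$. Then at $ABD$, the edge $BC$ must be matched with $AE$. So no edge $AE$ ends at a pole, a contradiction.

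Therefore every stem leads to $\delta^2\epsilon$. At this vertex, the edges of $\epsilon$ are matched with the edges of the two $\delta$ that are not in the stem. Denote the two corners $\delta$ of the pentagon by $\delta_1,\delta_2$.

Suppose the order is $\epsilon,\delta_1,\alpha,\beta,\delta_2$. A stem $\epsilon\delta_1\|\epsilon\delta_2$ makes the four edges other than $\alpha\beta$ equal, and the symmetry argument applies. So we may assume a stem $\epsilon\delta_1\|\epsilon\delta_1$. Then $|\epsilon\delta_1|=|\epsilon\delta_2|=|\delta_1\alpha|$, and $\epsilon\delta_1\|\delta_1\alpha$ is a matched ray. At its far vertex, the edges of $\beta$ are matched with $\delta_1\alpha$ and $\alpha\beta$. Hence $|\beta\delta_2|=|\delta_1\alpha|$, and the symmetry argument applies again.

Otherwise we may assume the order is $\epsilon,\alpha,\beta,\delta_2,\delta_1$ or $\epsilon,\alpha,\delta_2,\beta,\delta_1$. All stems are $\epsilon\delta_1\|\epsilon\delta_1$, all base edges are $\epsilon\alpha$, and the three edges at $\epsilon,\delta_1$ have the same length $a$. A long edge cannot end at $\alpha$, and so is $\beta\delta_2$. At its end $\delta_2$, the third corner is $\beta$, and its edges are matched with the other edges of $\alpha$ and $\delta_2$. In both orders, this gives $|\beta\delta_2|=a$ instead of $2a$, a contradiction.

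\subsection{Type E4}

Let $X,Y$ be the soft corners $\gamma,\epsilon$, in either order. If $\delta^2X$ is a vertex, then $X$ has the value $\epsilon$ and $Y$ has the value $\gamma$.

We first show that, if $\delta$ is adjacent to a soft corner, then its other adjacent corner is hard, and its two edges have equal length. Suppose this fails. At each $\delta^2$-vertex, consider the ray between the two $\delta$, and the four corners adjacent to the two $\delta$ in their tiles.
\begin{itemize}
\item If the ray is unmatched, then one of the four is at a half vertex.
\item If the ray is matched, then both far ends are soft. Either they are at a pole, or $j\ge2$ and both are $\epsilon$. In the latter case, the edge $\epsilon\delta$ of the third corner lies along an edge $\delta Z$ with $Z\ne\epsilon$. Since $\delta$ does not meet $Z$, the corner $Z$ is $\gamma$, and is at a half vertex.
\end{itemize}
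So the four corners contribute at least $\epsilon$ to the poles, and contribute more if the ray is matched. Since the total is $4k\epsilon$, all these rays are unmatched, and every corner at a pole is the far end of the shorter edge of such a ray. Then an edge with a half vertex in its interior has $\delta$ at both ends, a contradiction.

Up to exchanging $\alpha,\beta$, three orders remain.

\subsubsection*{Case. Order $\delta,\alpha,X,Y,\beta$}

The ray between two $\delta$ is $\delta\alpha\|\delta\beta$, of some length $a$. We may assume $\delta^2X$ is a vertex. It has the ray $\delta\beta\|X\alpha$, and so $|X\alpha|=a$. If $\delta^2Y$ is also a vertex, then $X=Y$ and $|Y\beta|=a$, and the symmetry argument applies. So every $\delta^2$-vertex is $\delta^2X$, with the rays
\[
\delta\alpha\|\delta\beta,\qquad \delta\beta\|X\alpha,\qquad XY\|\delta\alpha.
\]
They are matched at a good vertex, and therefore everywhere.

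We call a tile {\em inner} if its edge $\delta\alpha$ is matched with $XY$, and {\em outer} otherwise. There are $4k$ of each kind. If a tile has its $X$ at $\delta^2X$, then its $\alpha$ shares the ray $\alpha X\|\beta\delta$ with $\beta$, and cannot also share $\alpha\delta\|\beta\delta$. So these are exactly the inner tiles. In particular, each inner $Y$ meets $\alpha$. Each outer $\beta$ meets an inner $\alpha$, and so is at a vertex $\alpha\beta Y$ with the third ray $\beta Y\|Y\beta$. So each outer $Y$ meets $\beta$. Therefore all $Y$ are at $\alpha\beta Y$, and we are in E1.

\subsubsection*{Case. Order $\delta,\alpha,\beta,Y,X$, with $|\delta\alpha|=|\delta X|=a$}

The rays at $\delta^2X$ must be $X\delta\|\delta X$, $\delta\alpha\|\delta X$, $\delta\alpha\|XY$.

Suppose $|XY|\ne a$. Then the edge $XY$ is unmatched at every $\delta^2$-vertex. So there are four faults, each with one half vertex, and all their ends are $\delta^2$-vertices. The edge $\delta\alpha$ is then in no fault. Therefore every $\delta^2$-vertex is $\delta^2Y$, with the ray $YX\|\delta X$. The longer of the two edges is long, and its corner $X$ is at a $\delta^2$-vertex, a contradiction. Hence $|XY|=a$.

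Suppose $|Y\beta|=a$. The triangle $\delta XY$ is isosceles, and $X+Y\le 1$. So $\angle\delta YX>\frac12(1-X)\ge\frac12Y$, and $\angle\delta Y\beta<\angle\delta YX$. By the cosine law, we get $|\delta\beta|<|\delta X|=a$, and then $|\alpha\beta|<2a$. Therefore $\alpha\beta$ is not long, and all the edges in a fault have length $a$. Such a fault has no end. It is a great circle with at least six half vertices, a contradiction.

So $|Y\beta|\ne a$, and a good vertex is $\delta^2X$. Suppose $\delta^2Y$ is also a vertex. Then $X=Y=\frac1k$, the edge $Y\beta$ is long, and $|Y\beta|\ge 2a$. On the other hand, the pentagon lies in the isosceles triangle with the base $XY$ and the base angles $\frac1k$, and $Y\beta$ is part of a leg. For $k\ge3$, the apex angle is $>1-\frac2k\ge\frac1k$, and the legs are shorter than $a$. For $k=2$, the legs have length $\frac{\pi}{2}$, and the area $a$ of the triangle exceeds the area $\frac{\pi}{4}$ of the tile. Both contradict $|Y\beta|\ge 2a$.

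So every $\delta^2$-vertex is $\delta^2X$. They contain $4k$ corners $X$, and their rays $\delta\alpha\|\delta X$ place the other $4k$ at distinct vertices containing $\alpha$. Therefore $X$ is never at a pole, and never meets $X$. Then a stem is $YX\|Y\beta$, and is matched. This contradicts $|Y\beta|\ne a$.

\subsubsection*{Case. Order $\delta,\alpha,Y,\beta,X$, with $|\delta\alpha|=|\delta X|=a$}

Since $\alpha$ meets neither $\alpha$ nor $\delta$, the rays at the $\delta^2$-vertices are
\[
\delta^2X\colon\ X\delta\|\delta X,\ \ \delta\alpha\|\delta X,\ \ \delta\alpha\|X\beta;
\qquad
\delta^2Y\colon\ Y\alpha\|\delta X,\ \ \delta\alpha\|\delta X,\ \ \delta\alpha\|Y\beta.
\]
If $\delta^2X$ is not a vertex, then a good vertex gives $|Y\alpha|=a$. So every $X$ meets $\alpha$, and we are in E1.

So $\delta^2X$ is a vertex, and $|X\beta|=a$. All stems have hard far ends, and $\delta X\|\delta X$ is not a ray. Therefore a stem is $Y\alpha\|Y\beta$ or $Y\alpha\|X\beta$. If $\delta^2Y$ is a vertex, then $|Y\beta|=a$, and the stem gives $|Y\alpha|=a$. The pentagon is equilateral, and there is no fault because each row has at most two edges.

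So every $\delta^2$-vertex is $\delta^2X$. In each tile, either $X$ is at $\delta^2X$ and $X\beta$ is matched with $\delta\alpha$, or $X\delta$ is matched with $\alpha\delta$ and $\delta\alpha$ is matched with $X\beta$. In particular, $X$ is never at a pole, and a stem gives $|Y\alpha|=|Y\beta|$. Moreover, each tile has its $\alpha$ or its $\beta$ at a vertex with the ray $\alpha\delta\|\beta X$. Such a vertex has no $X$, since $X$ would need the ray $X\delta\|\alpha\delta$. So it is $\alpha\beta Y$, and its edges $\alpha Y,\beta Y$ are matched with the edges of $Y$. Then every $Y$ meets $\alpha$ or $\beta$. There is no pole, a contradiction.

\subsection{Type E5}

The corners $\alpha,\beta,\epsilon$ may meet each other, but $\alpha,\beta$ do not meet themselves. The corner $\gamma$ meets only $\gamma,\alpha$, and the corner $\delta$ meets only $\delta,\beta$. Up to exchanging $(\alpha,\gamma)$ with $(\beta,\delta)$, there are four choices of the corners adjacent to $\epsilon$, each with two orders.

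\subsubsection*{Case. $\epsilon$ is adjacent to $\alpha,\beta$}

A stem is $\epsilon\alpha\|\epsilon\beta$, and all the rays at its far vertex are matched. So the four edges other than $\gamma\delta$ have the same length $a$, and $|\gamma\delta|=2a$. The end $\gamma$ of a long edge is at a vertex $\gamma^2\alpha$ with the ray $\gamma\delta\|\alpha\epsilon$. Then the edge $\gamma\delta$ of the second $\gamma$ lies along an edge of length $a$ with a hard far end, a contradiction.

\subsubsection*{Case. $\epsilon$ is adjacent to $\gamma,\delta$}

We may assume $\epsilon\gamma\|\epsilon\gamma$ is a stem. By its far vertex, the two edges of $\alpha$ and the other edge of $\gamma$ have the same length $a$. Moreover, all the rays at $\alpha\beta\epsilon$ are matched.

For the order $\epsilon,\gamma,\beta,\alpha,\delta$, this makes the pentagon equilateral, and there is no fault.

For the order $\epsilon,\gamma,\alpha,\beta,\delta$, the edge $\epsilon\gamma$ at $\alpha\beta\epsilon$ is matched with $\alpha\gamma$ or $\beta\alpha$. So $|\epsilon\gamma|=a$, and then $|\beta\delta|=|\epsilon\delta|=b$. We have $b\ne a$ because there is a fault. So $\epsilon\delta\|\epsilon\delta$ is not a stem, and all base edges are $\epsilon\delta$. A long edge has length $2b$, and both its ends meet $\delta$. It can only be $\beta\delta$, a contradiction.

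\subsubsection*{Case. $\epsilon$ is adjacent to $\alpha,\delta$}

All stems are $\epsilon\delta\|\epsilon\delta$, and all base edges are $\epsilon\alpha$.

For the order $\epsilon,\alpha,\gamma,\beta,\delta$, the far vertex of a stem has the impossible ray $\beta\gamma\|\delta\beta$.

For the order $\epsilon,\alpha,\beta,\gamma,\delta$, both ends of a long edge meet $\alpha$, and so it is $\beta\gamma$. At its end $\beta$, the edge $\beta\alpha$ lies along $\epsilon\alpha$ or $\epsilon\delta$. Both are impossible.

\subsubsection*{Case. $\epsilon$ is adjacent to $\alpha,\gamma$}

In both orders, all the rays at $\delta^2\beta$ are matched. At $\alpha\beta\epsilon$, the edge $\beta\delta$ cannot lie along an edge of $\epsilon$. So the other edge of $\beta$ is matched with an edge of $\epsilon$.

For the order $\epsilon,\alpha,\beta,\delta,\gamma$, the ray between two $\delta$ is $\delta\gamma\|\delta\gamma$, and $|\alpha\beta|=|\beta\delta|=a$. The two $\gamma$ at a vertex share the ray $\gamma\delta\|\gamma\delta$, and so a stem is $\epsilon\alpha\|\epsilon\gamma$. By the vertex $\alpha\beta\epsilon$, both edges at $\epsilon$ have length $a$. The only remaining edge $\gamma\delta$ is always matched. So there is no long edge, a contradiction.

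For the order $\epsilon,\alpha,\delta,\beta,\gamma$, the ray between two $\delta$ is $\delta\alpha\|\delta\beta$. So $\alpha\delta,\delta\beta,\beta\gamma$ have the same length $a$, and are always matched. The faults consist of edges at $\epsilon$, and so $|\epsilon\alpha|\ne|\epsilon\gamma|$. Then all stems are $\epsilon\gamma\|\epsilon\gamma$, all base edges are $\epsilon\alpha$, and $|\epsilon\gamma|=2|\epsilon\alpha|$. The far vertex of a stem has the ray $\alpha\epsilon\|\gamma\beta$, which gives $|\epsilon\alpha|=a$. Now $\epsilon\gamma$ is long at each of the $4k>4$ vertices $\alpha\beta\epsilon$, a contradiction.

\section{Rational Angles and Size of Tile}
\label{size}

\subsection{Rational Angles}

\begin{proposition}\label{rational}
Let $\theta>0$. Consider the tilings of the sphere by congruent convex pentagons with all angles $\ge\theta$, that are neither edge-to-edge nor the flip modification. Then at most finitely many quintuples of angles occur in these tilings.
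\end{proposition}

\begin{proof}
The angle sums of the vertices form a system of linear equations in the five angles. A vertex has at most $\frac{2}{\theta}$ corners, and so there are finitely many possible systems. Those with a unique solution give finitely many quintuples.

Suppose the solution set $L$ has positive dimension. We choose a point of $L\cap(0,1)^5$ outside all the rational affine hyperplanes that do not contain $L$. It has an irrational coordinate, and satisfies \eqref{sum} because $2v+h=3f+4$. The proof of Lemma \ref{avc} uses only counting, the angle sums, and the bounds $0$ and $1$ on the angles. So it applies to this point. The resulting linear relations hold on all of $L$, and therefore the actual tiling belongs to a type in Table \ref{types}. By Sections \ref{platonic} and \ref{earth}, the type is P3, P4, E3 or E4, and $\alpha=\beta$. Then the angles are determined by the type and the integers $j<k\le\frac{1}{\theta}$.
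\end{proof}

\subsection{Size of Tile}

We prove the second theorem. We may assume the tile has diameter $d<\frac{\pi}{2}$. It is cut out by the great circles that separate it from the other tiles, and so is a convex polygon. Let its angles be $\theta_1\le\dots\le\theta_n<1$. As in \eqref{sum}, we have
\[
\theta_1+\dots+\theta_n=n-2+t,\qquad 2v+h=(n-2)f+4.
\]
By $nf\ge 3v+2h$, we get $n\le5$.

\begin{lemma}\label{small}
We have $\theta_1<64800\,t$.
\end{lemma}

The tile lies in the sector of radius $d$ at its corner $\theta_1$. Comparing the areas, we get $t\le\theta_1(1-\cos d)<\frac12\theta_1d^2$. So the lemma implies $d>\frac{1}{180}$.

The idea of the proof is to rescale the angles and round them to integers, as one does with lengths in a classical proof of Dehn's theorem on squared rectangles. We use Dirichlet's theorem: for real numbers $x_i$ and positive integers $N_i$, there is an integer $1\le m\le\prod N_i$, such that each $mx_i$ is at distance $<\frac{1}{N_i}$ from an integer.

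\begin{proof}
In both cases below, we take $\lambda=\frac{m}{\theta_1}>1$, so that $\lambda\theta_1$ is an integer.

Suppose $\theta_2\ge\frac16$. By $\theta_1+\dots+\theta_i>i-2$, we have $\theta_3>\frac13$, $\theta_4>\frac12$, $\theta_5>\frac35$, as far as these angles exist. By Dirichlet's theorem, there are $m\le 4\cdot24\cdot12\cdot8\cdot7=64512$ and integers $u,u_i$, such that
\[
|u-\lambda|<\tfrac14,\qquad |u_i-\lambda\theta_i|<\tfrac14\theta_i.
\]
At a vertex with the angle sum $s\in\{1,2\}$, the sum of the $u_i$ over the corners differs from $su$ by less than $\frac{s}{2}\le1$, and so equals $su$. Adding over all the vertices, we get $\sum u_i=u(n-2+t)$. Therefore $ut$ is a positive integer, and $t\ge\frac1u>\frac{\theta_1}{64513}$.

Suppose $\theta_2<\frac16$. We call $\theta_1,\theta_2$ {\em small}, and call the other corners $\theta_i=1-\eta_i$ {\em large}. We have $\sum\eta_i=\theta_1+\theta_2-t<2\theta_2<\frac13$. So a vertex with the angle sum $s$ has at most $s$ large corners. We choose $m\le6^4$, such that $\lambda\theta_2$ and all $\lambda\eta_i$ are at distance $<\frac16$ from integers. We give the corners the integer weights nearest to $\lambda\theta_1$, $\lambda\theta_2$, $-\lambda\eta_i$.

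At a vertex with exactly $s$ large corners, the sum of the small corners equals the sum of the $s$ values $\eta_i$, and is $<4\theta_2$. So $\theta_2$ appears at most three times. The total weight is an integer of absolute value $<\frac56$, and is $0$.

Any other vertex has at most one large corner. The weight of a small corner $\theta_i$ is at least $\frac56\lambda\theta_i$, because $\lambda\theta_i\ge1$. If there is no large corner, then the total weight is positive. If there is one large corner $1-\eta$, then the vertex is full, and the total weight is at least $\frac56\lambda(1+\eta)-\lambda\eta-\frac16>0$.

Vertices of the latter kinds exist, since the number $(n-2)f$ of large corners is less than $2v+h$. Therefore the total weight of one tile is a positive integer. It differs from $\lambda t$ by less than $\frac46$. Hence $\lambda t>\frac13$, and $t>\frac{\theta_1}{3888}$.
\end{proof}

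\end{document}
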